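\documentclass[aps,prd,amssymb,amsmath,nobibnotes,nofootinbib,11pt]{revtex4}
\usepackage{amsfonts,amsmath,hyperref,bm}

\begin{document}

\title{Infrared gravity and a universal obstruction to separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long range of gravity has been proposed as an obstacle to treating particles as separate systems. We derive such an obstacle for any number of massive particles produced in a decay. We work in the leading soft approximation and keep both the infrared phase and the decoherence caused by soft gravitons. As the infrared cutoff is removed, the logarithmic negativity between any two complementary groups of particles tends to a finite limit, which we compute. The limit does not depend on Newton's constant and always exceeds $\log(15\pi/16)$. Whatever the wave function, the state ends up at trace distance greater than $1/8$ from every state that is separable between the groups. By contrast, any group containing at most half of the particles becomes fully separable. The obstruction is therefore collective, and it respects monogamy.
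\end{abstract}

\maketitle

Unitary evaporation of a black hole requires a late Hawking quantum to be entangled with the early radiation, while a smooth horizon requires it to be entangled with the interior. {\it Monogamy of entanglement} forbids having both \cite{Mathur,AMPS}. The argument treats the quanta as separate systems. Since gravity cannot be screened, it is natural to ask whether distant particles ever become separate.

Alessio and Arzano have argued that they do not \cite{AAessay,AA}. Their starting point is the {\it scoot}, a shift of the boost charge of a scattering pair found by Gralla and Lobo \cite{GL} (see \cite{YC} for a recent study in electrodynamics). By analogy with the pairwise helicity of charges and monopoles \cite{Zwanziger,Csaki}, they attach a boost quantum number to each pair. They conclude that multiparticle states are not tensor products, and suggest that monogamy constraints can be evaded.

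Another infrared effect, of the same order in Newton's constant $G$, points the opposite way. Carney, Chaurette, Neuenfeld and Semenoff showed that unobserved soft gravitons drive the off-diagonal elements of the momentum-space density matrix to zero \cite{CCNS} (see also \cite{Matsui}). The long-range phase drops out of the elements that survive, which suggests that only classical correlations remain. For bilinear couplings it is known that entanglement arises when the coupling exceeds the accompanying noise \cite{KT,LMC,FFMC}. To our knowledge, the outcome of this competition in the infrared limit of gravity has not been determined.

In this essay we determine it. The two effects balance, leaving a finite amount of entanglement that we calculate exactly and bound from below by a pure number. This replaces the proposal of \cite{AAessay} by a quantitative statement which holds for any number of particles and survives the loss of the radiation.

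Consider $n\geq2$ outgoing spinless particles with momenta $p_a=m_au_a$ and relative rapidities $\cosh\chi_{ab}=-u_a\cdot u_b$. Their late-time trajectories \cite{SS} can be written as
\begin{equation}\label{traj}
x_a^\mu=u_a^\mu\tau_a-\log\tau_a\,\frac{\partial\Phi}{\partial p_{a\mu}}+\dots,\qquad
\Phi=G\sum_{a<b}m_am_b\,\phi(\chi_{ab}),\qquad \phi(\chi)=\frac{\cosh2\chi}{\sinh\chi},
\end{equation}
where the derivative also acts on $m_a=\sqrt{-p_a^2}$. In this notation the pairwise charge of \cite{AAessay} is
\begin{equation}\label{scoot}
\Delta_{12}=-2Gm_1m_2\,\phi'(\chi_{12})\log|\tau_1/\tau_2| .
\end{equation}
It depends on the time slicing, and it vanishes for $\tau_1=\tau_2$ and for $\cosh^2\chi_{12}=3/2$. Moreover, once the slicing is chosen it is a function of the momenta, so it labels no additional states. To find an obstruction free of these features we examine the quantum state itself.

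Let the particles come from the decay of a single body, prepared in a wave packet with a spread in mass. Its momentum is $p_0=\sum_ap_a=m_0u_0$. We write $p=(\bm p_1,\dots,\bm p_n)\in\mathbb R^{3n}$ and let $\psi(p)$ be the outgoing wave function computed without the gravitons of energy below $\Lambda$, normalized by $\int dp\,|\psi|^2=1$. According to Weinberg \cite{Weinberg} (see also \cite{CM}), the gravitons with energies between an infrared cutoff $\lambda$ and $\Lambda$ have two effects. With $L=\log(\Lambda/\lambda)$, they multiply $\psi$ by $e^{iL\Phi}$. They are also emitted in a coherent state, whose amplitude per logarithmic frequency interval is
\begin{equation}\label{F}
F^{kl}(p;\hat{\bm n})=\sqrt{\frac{G}{2\pi^2}}\;\sum_{i=0}^n\eta_i\left[\frac{p_i^kp_i^l}{E_i-\bm p_i\cdot\hat{\bm n}}\right]^{\rm TT},\qquad \eta_0=-1,\quad\eta_a=1 .
\end{equation}
Here TT denotes the transverse traceless part. The scalar product on the celestial sphere is Lorentz invariant \cite{Weinberg}:
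\begin{equation}\label{FF}
\langle F(p),F(p')\rangle=\frac G\pi\sum_{i,j=0}^n\eta_i\eta_j\,b(p_i,p'_j),\qquad
b(p_i,p_j')=m_im_j'\,h(\chi),\qquad h(\chi)=\chi\,\phi(\chi),
\end{equation}
with $\chi$ the relative rapidity of the two arguments. Tracing out the radiation gives
\begin{equation}\label{rho}
\rho_L(p,p')=\psi(p)\,\overline{\psi(p')}\,\exp\Big\{iL\big[\Phi(p)-\Phi(p')\big]-\frac L2\|F(p)-F(p')\|^2\Big\}.
\end{equation}
This is the state of \cite{CCNS} with the phase retained. It resums the leading logarithms $(GL)^k$, and neglects the recoil due to soft gravitons and the emission of hard ones. Equation \eqref{rho} is our only physical input, and we make no further approximation.

We take the masses $m_1,\dots,m_n$ to be different.\footnote{This serves only to identify the particles from their velocities. Equal masses are allowed if the corresponding particles are confined to disjoint open regions of velocity space.} Let $X\subset\mathbb R^{3n}$ be the open set, of full measure, on which $u_0,\dots,u_n$ are distinct. We call $\psi$ {\it regular} if it is smooth with compact support in $X$. Given a splitting of all the particles into two non-empty groups $A$ and $B$, we define on $X$ the $3n\times3n$ matrices
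\begin{equation}\label{gQ}
g=\langle\partial F,\partial F\rangle,\qquad
Q_{ab}=\frac{\partial^2\Phi}{\partial\bm p_a\partial\bm p_b}\ \ (a\neq b),\quad Q_{aa}=0,\qquad
\Omega=\begin{pmatrix}0&Q_{AB}\\-Q_{BA}&0\end{pmatrix}.
\end{equation}
We will see that $g$ is positive definite. The non-zero eigenvalues of $g^{-1}\Omega$ then come in pairs $\pm i\nu_j(p)$, with $\nu_j>0$. The numbers $\nu_j$ are Lorentz invariant, involve no slicing, and are {\it independent of $G$}. Writing $\|\cdot\|_1$ for the trace norm and $T_B$ for the partial transpose, our results are as follows.
\begin{enumerate}
\item[(i)] {\it For every regular $\psi$ and every splitting,}
\begin{equation}\label{main}
\lim_{L\to\infty}\big\|\rho_L^{T_B}\big\|_1=\int dp\,|\psi(p)|^2\prod_j\max\{1,\nu_j(p)\}\;>\;\frac{15\pi}{16}.
\end{equation}
\item[(ii)] {\it For every normalized $\psi$, every splitting and all sufficiently large $L$, local operations and classical communication turn one copy of $\rho_L$ into two qubits whose fidelity with a Bell state exceeds $5/8$. In particular, $\frac12\|\rho_L-\sigma\|_1>\frac18$ for every state $\sigma$ separable between $A$ and $B$.}
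\item[(iii)] {\it For every normalized $\psi$ and every group $S$ of at most $n/2$ particles, the trace distance from the reduced state of $S$ to the set of fully separable states tends to zero as $L\to\infty$.}
\end{enumerate}
The logarithm of the trace norm in \eqref{main} is the logarithmic negativity \cite{VW}. It vanishes for separable states.

Note that any $L$-independent unitary redefinition of the states which preserves the momenta multiplies $\psi$ by a phase $e^{i\theta(p)}$. Such a phase, pairwise or not, cannot affect (ii) or (iii), and if it is smooth it leaves \eqref{main} unchanged.

The derivation begins on the celestial sphere, where we show that the radiation resolves the momenta. A related linear independence argument appears in \cite{CCNS}. Let $q=(1+w\bar w,\,w+\bar w,\,i(\bar w-w),\,1-w\bar w)$ and $\ell_i=-p_i\cdot q$. Up to a non-vanishing factor independent of $p$, one helicity component of \eqref{F} is
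\begin{equation}\label{poles}
\sum_{i=0}^n\eta_i\,\frac{(\partial_w\ell_i)^2}{\ell_i}.
\end{equation}
This is a rational function, so we may treat $w$ and $\bar w$ as independent complex variables. Each $\ell_i$ is an irreducible polynomial, because $p_i^2\neq0$, and it does not divide $\partial_w\ell_i$. On $X$ no two of the $\ell_i$ are proportional. The poles of \eqref{poles} therefore determine the velocities, and the residues determine $\eta_im_i$. Hence $F$ is injective on $X$.

Suppose next that the first variation of \eqref{poles} vanishes. Its double pole at $\ell_a=0$ must be absent, which forces $\delta\ell_a\propto\ell_a$. Thus $\delta p_a\propto p_a$, and on the mass shell this means $\delta p_a=0$. So $g>0$. By compactness, on the support of a regular $\psi$ there is a constant $\mu>0$ such that
\begin{equation}\label{lip}
\|F(p)-F(p')\|\geq\mu\,|p-p'| .
\end{equation}

Coherence in \eqref{rho} thus extends over distances of order $\epsilon=L^{-1/2}$. This is also the scale on which the mixed second derivatives of $L\Phi$ produce phases of order one. We now make this precise for regular $\psi$, measuring momenta in any fixed unit.

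Let $f_R(\zeta)=(2\pi R^2)^{-3n/4}e^{-|\zeta|^2/4R^2}$, and let $M_z$ be multiplication by $\epsilon^{-3n/2}f_R((p-z)/\epsilon)$. Since $\int dz\,M_z^2=1$, these operators describe an unsharp measurement of the momenta. The map $\mathcal P_R(K)=\int dz\,M_zKM_z$ multiplies the kernel of $K$ by $e^{-L|p-p'|^2/8R^2}$.

We multiply $F$ and $\Phi$ by a smooth function, compactly supported in $X$ and equal to one near the support of $\psi$. This does not change $\rho_L$. Let $U_z$ be the unitary that multiplies by $\exp[-iL\sum_a\Phi(z_1,\dots,\bm p_a,\dots,z_n)]$ and then changes variables to $\zeta=(p-z)/\epsilon$. Both $M_z$ and $U_z$ are products of one-particle operators. Finally, define the Gaussian state
\begin{equation}\label{sigma}
\sigma_{z,R}(\zeta,\zeta')=f_R(\zeta)f_R(\zeta')\exp\Big\{\tfrac i2\zeta^TQ\zeta-\tfrac i2\zeta'^TQ\zeta'-\tfrac12(\zeta-\zeta')^Tg\,(\zeta-\zeta')\Big\},
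\end{equation}
with $g$ and $Q$ evaluated at $z$. We claim that
\begin{align}
&\lim_{L\to\infty}\int dz\,\big\|U_zM_z\rho_LM_zU_z^\dagger-|\psi(z)|^2\sigma_{z,R}\big\|_1=0\qquad\text{at fixed }R,\label{loc1}\\
&\big\|\rho_L-\mathcal P_R(\rho_L)\big\|_1\leq C/R^2\qquad\text{for all }L,R\geq1,\label{loc2}
\end{align}
with $C$ independent of $L$ and $R$. We also claim that {\it both estimates hold with $T_B$ applied inside the norms}.

To see this, recall that the trace norm of an operator $K$ is bounded by finitely many Schwartz seminorms of its kernel. Indeed, with $H$ the harmonic oscillator Hamiltonian and $N$ large, $K=H^{-N}(H^NK)$ is a product of two Hilbert--Schmidt operators. Partial transposition only permutes the arguments of a kernel, so such bounds apply to $K^{T_B}$ as well.

The kernel of $U_zM_z\rho_LM_zU_z^\dagger$ is $f_R(\zeta)f_R(\zeta')\psi(z+\epsilon\zeta)\overline{\psi(z+\epsilon\zeta')}$ times an exponential of modulus at most one. The exponent is built from the two functions
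\begin{equation}
\frac{F(z+\epsilon\zeta)-F(z)}{\epsilon},\qquad
\frac{\Phi(z+\epsilon\zeta)-\sum_a\Phi(z_1,\dots,z_a+\epsilon\zeta_a,\dots,z_n)+(n-1)\Phi(z)}{\epsilon^2}.
\end{equation}
By Taylor's formula, these functions and all their $\zeta$-derivatives are bounded by polynomials in $\zeta$, uniformly in $z$ and $\epsilon\leq1$. As $\epsilon\to0$ they converge locally uniformly, with all derivatives, to $\zeta\cdot\partial F(z)$ and $\frac12\zeta^TQ\zeta$. Because of the Gaussian prefactors, the kernel converges in Schwartz space to $|\psi(z)|^2\sigma_{z,R}$. The kernel also vanishes for $|\zeta|<d(z)$, where $d(z)$ is the distance from $z$ to the support of $\psi$. Each seminorm is therefore at most a constant times $e^{-d(z)^2/8R^2}$, and dominated convergence gives \eqref{loc1}.

For \eqref{loc2}, fix $R_0=1/(2\mu)$ and write $\rho_L-\mathcal P_R(\rho_L)=\mathcal P_{R_0}(K)$, where
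\begin{equation}
K(p,p')=\rho_L(p,p')\;e^{L|p-p'|^2/8R_0^2}\,\Big(1-e^{-L|p-p'|^2/8R^2}\Big).
\end{equation}
By \eqref{lip}, the growing exponential is compensated by the damping in $\rho_L$. In the variables $\zeta,\zeta'$, the last factor and each of its derivatives are bounded by $R^{-2}$ times a polynomial. The same seminorm estimate, now with measurements of width $R_0$, gives $\int dz\,\|M_zKM_z\|_1\leq C/R^2$. This proves \eqref{loc2}.

We can now compute the negativity. Splitting $\rho_L^{T_B}$ into its positive and negative parts gives the first of the inequalities
\begin{equation}\label{sandwich}
\int dz\,\big\|M_z\rho_L^{T_B}M_z\big\|_1\;\leq\;\big\|\rho_L^{T_B}\big\|_1\;\leq\;\int dz\,\big\|M_z\rho_L^{T_B}M_z\big\|_1+\frac C{R^2},
\end{equation}
and \eqref{loc2} gives the second. Since $M_z$ is a real product operator and $U_z$ is a product unitary, \eqref{loc1} shows that the integral tends to $\int dz\,|\psi(z)|^2\|\sigma_{z,R}^{T_B}\|_1$.

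For a Gaussian state one has $\|\sigma^{T_B}\|_1=\prod_j\max\{1,1/(2d_j)\}$, where $d_j$ are the symplectic eigenvalues of the covariance matrix of $\sigma^{T_B}$, normalized to $1/2$ in the vacuum \cite{VW}. The blocks $Q_{AA}$ and $Q_{BB}$ can be removed from \eqref{sigma} by local unitaries. Partial transposition then turns the phase into $\zeta^T\Omega\zeta'$, and $g$ into $JgJ$ with $J={\rm diag}(1_A,-1_B)$.

Let $\xi$ be the variable conjugate to $\zeta$. In the Wigner function of the transposed kernel, $\zeta$ and $\varpi=\xi-\Omega\zeta$ are independent Gaussian variables, with covariances $R^2$ and $g_R=JgJ+1/(4R^2)$. Their Poisson brackets are $\{\zeta,\varpi\}=1$ and $\{\varpi,\varpi\}=-2\Omega$. Hence the numbers $\pm i/d_j$ are the eigenvalues of
\begin{equation}
\begin{pmatrix}0&R^{-1}g_R^{-1/2}\\[2pt]-R^{-1}g_R^{-1/2}&\;-2g_R^{-1/2}\,\Omega\,g_R^{-1/2}\end{pmatrix}.
\end{equation}
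As $R\to\infty$ only the lower right block survives. Since $J\Omega J=-\Omega$, its non-zero eigenvalues tend to $\pm2i\nu_j$, uniformly on the support of $\psi$. Letting $L\to\infty$ and then $R\to\infty$ in \eqref{sandwich}, we obtain the equality in \eqref{main}.

The lower bound depends on the specific form of the gravitational soft factors. We work in the rest frame of $p_0$ and consider two momenta along a common axis, with signed rapidities $y_1,y_2$. We write $s_i=\sinh y_i$ and $c_i=\cosh y_i$. Displace the two momenta along unit four-vectors $e_1,e_2$ tangent to their mass shells. Each displacement also changes $p_0$, so \eqref{FF} gives
\begin{equation}\label{gb}
\frac\pi G\,g(e_1,e_2)=b_{12}(p_1,p_2)-b_{12}(p_1,p_0)-b_{12}(p_0,p_2)+b_{12}(p_0,p_0),
\end{equation}
where $b_{12}$ is the derivative of $b$ along $e_1$ in its first argument and along $e_2$ in its second. The case $p_1=p_2$ describes two displacements of the same particle.

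Write $h=2\chi\sinh\chi+k(\chi)$ with $k=\chi/\sinh\chi$, so that $h''(0)=11/3$. For $e_1=e_2$ transverse to the axis, $b_{12}=-h'(\chi)/\sinh\chi$. A longitudinal $e_i$, applied to an argument of mass $m$ and rapidity $\alpha$, sends $mh$ to $[\sinh(y_i-\alpha)+\cosh(y_i-\alpha)\partial_\alpha]h$; in this case the term $2\chi\sinh\chi$ cancels from \eqref{gb}. We find
\begin{align}
\frac\pi G\,g_\perp(y_1,y_2)&=r(y_1)+r(y_2)-r(y_1-y_2),\qquad r(y)=\frac{h'(y)}{\sinh y}-\frac{11}3,\label{gperp}\\
\frac\pi G\,g_\parallel(y_1,y_2)&=s_1s_2+\tfrac13c_1c_2-k''(y_1-y_2)+c_2k''(y_1)-s_2k'(y_1)+c_1k''(y_2)-s_1k'(y_2).\label{gpar}
\end{align}
The mixed components vanish by symmetry under rotations about the axis and reflections in planes containing it. For a single particle of speed $v=\tanh y$, these expressions become
\begin{align}
\frac\pi G\,g_\perp(y,y)&=\frac{4y}v-\frac{10}3-\frac{2(1-v^2)(y-v)}{v^3}=\sum_{j\geq1}\Big(\frac6{2j+1}-\frac2{2j+3}\Big)v^{2j},\\
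\frac\pi G\,g_\parallel(y,y)&=\frac43(\sinh^2y-1)+\frac{4(y-v)}{v^3}=\sum_{j\geq1}\Big(\frac43+\frac4{2j+3}\Big)v^{2j}.
\end{align}
No coefficient exceeds $32/15$, and $\sum_{j\geq1}v^{2j}=\sinh^2y$. Every unit displacement $e_a$ of a particle with rapidity $y_a>0$ therefore satisfies
\begin{equation}\label{noise}
g(e_a,e_a)\leq\frac{32\,G}{15\pi}\,\sinh^2y_a .
\end{equation}

We compare this with the phase. The block $Q_{ab}$ is diagonal in orthonormal frames adapted to the plane of $p_a$ and $p_b$. Its singular values are $G\phi''(\chi_{ab})$, for displacements in that plane, and $G|\phi'(\chi_{ab})|/\sinh\chi_{ab}$, for the two transverse directions. The expansion
\begin{equation}\label{convex}
\phi(\chi)=2\cosh\chi+2\sum_{j\geq1}e^{-(2j+1)\chi}
\end{equation}
shows that $\phi''>2\cosh\chi$.

In the rest frame of $p_0$ we have $\sum_{a\in A,\,b\in B}\bm p_a\cdot\bm p_b=-|\sum_{a\in A}\bm p_a|^2\leq0$. So there is a pair $a\in A$, $b\in B$ with $\bm p_a\cdot\bm p_b\leq0$, and for this pair $\cosh\chi_{ab}\geq\cosh y_a\cosh y_b$. Taking $e_a$ and $e_b$ in the plane of $p_a$ and $p_b$ and using \eqref{noise}, we get
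\begin{equation}\label{ratio}
\frac{|\Omega(e_a,e_b)|}{\sqrt{g(e_a,e_a)\,g(e_b,e_b)}}>\frac{15\pi}{16}\,\frac{\cosh y_a\cosh y_b}{\sinh y_a\sinh y_b}>\frac{15\pi}{16}.
\end{equation}
The left side is at most the operator norm of $g^{-1/2}\Omega g^{-1/2}$, which is $\max_j\nu_j$. This completes the proof of (i).

For two particles the answer is explicit. There is one longitudinal eigenvalue and two equal transverse ones,
\begin{equation}
\nu_\parallel=\frac{G\,\phi''(\chi_{12})}{\sqrt{\det g_\parallel}},\qquad
\nu_\perp=\frac{G\,|\phi'(\chi_{12})|}{\sinh\chi_{12}\,\sqrt{\det g_\perp}},
\end{equation}
where the $2\times2$ matrices have the entries \eqref{gperp} and \eqref{gpar}, and $y_1,y_2$ have opposite signs. The transverse eigenvalue contains the same factor $\phi'$ as the scoot \eqref{scoot}. The longitudinal one is responsible for the universal bound.

At high energy $\det g_\perp$ diverges, so $\nu_\perp\to0$. In the same limit $\phi''\simeq4|s_1s_2|$, while $\pi g_\parallel/G$ has diagonal entries $\simeq\frac43s_i^2$ and off-diagonal entry $\simeq-\frac23|s_1s_2|$. Thus $\nu_\parallel\to2\sqrt3\,\pi$. The best universal constant in \eqref{main} accordingly lies between $15\pi/16$ and $2\sqrt3\,\pi$.

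A large negativity need not imply a large distance from the separable states, so (ii) requires its own argument. Take $\psi$ regular at first. The two parties perform the measurement $M_z$, exchange their outcomes, apply $U_z$, and remove the phases $Q_{AA}$ and $Q_{BB}$. By \eqref{loc1}, as $L\to\infty$ they are left with the state \eqref{sigma} with phase $\zeta_A^TQ_{AB}\zeta_B$, where $z$ is distributed according to $|\psi|^2$.

Given $z$, they select the first pair, in some fixed order, that satisfies \eqref{ratio}. They rescale its two displacements to vectors $e$ and $e'$ such that
\begin{equation}
e^TQ_{AB}\,e'=\pi,\qquad g(e,e)=g(e',e')=\beta<16/15 .
\end{equation}
Each party then encodes a qubit in a modular variable. Party $A$ writes $\zeta_A=\bar\zeta_A+je$, where $j\in\{0,1\}$ and the integer part of $e^T\bar\zeta_A/|e|^2$ is even, and measures $\bar\zeta_A$. Party $B$ does the same with $\zeta_B=\bar\zeta_B+le'$. After exchanging the results, they remove the local phases $j\,e^TQ_{AB}\bar\zeta_B$ and $l\,\bar\zeta_A^TQ_{AB}e'$.

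The allowed values of $\bar\zeta$ form a periodic set of density $1/4$. As $R\to\infty$, the integral over this set of the product of the two shifted factors $f_R$ therefore tends to $1/4$. The remaining two-qubit state tends to
\begin{equation}
\varrho_{jl,j'l'}=\tfrac14(-1)^{jl+j'l'}e^{-\frac12g(\delta,\delta)},\qquad\delta=(j-j')e+(l-l')e' .
\end{equation}
Its fidelity with the maximally entangled state $\frac12\sum_{j,l}(-1)^{jl}|jl\rangle$ is
\begin{equation}
\tfrac14\Big[1+2e^{-\beta/2}+e^{-\beta}\cosh g(e,e')\Big]\geq\tfrac14\big(1+e^{-8/15}\big)^2>0.629>\tfrac58 .
\end{equation}
By dominated convergence, the fidelity averaged over $z$ exceeds $0.629$ if we take first $R$ and then $L$ large enough.

Now let $\psi$ be any normalized wave function. The map $|\psi\rangle\langle\psi|\mapsto\rho_L$ is a quantum channel, so it does not increase trace distances for any $L$. Since regular wave functions are dense, the bound $5/8$ holds for $\psi$ as well. Applied to a separable state, the same protocol gives fidelity at most $1/2$, and the bound $1/8$ on the trace distance follows. This proves (ii). Because the fidelity exceeds $1/2$, the entanglement is also distillable \cite{Bennett}.

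We turn to (iii), where by the same density argument we may take $\psi$ regular. Let $\bar S$ be the complement of $S$. We first show that $Q_{S\bar S}$ has full rank $3|S|$ almost everywhere. Since $|S|\leq|\bar S|$, we can assign to each $a\in S$ a different partner $\bar a\in\bar S$. The determinant of the block matrix $(Q_{a\bar b})_{a,b\in S}$ is real analytic on the set where $u_1,\dots,u_n$ are distinct. This set is connected, because the excluded loci have codimension three.

Let each $u_{\bar a}$ approach $u_a$, keeping the $u_a$ fixed and distinct. All singular values of the diagonal blocks diverge like $\chi_{a\bar a}^{-3}$, while the other blocks remain bounded. The determinant is therefore not identically zero, and its zeros have measure zero.

Tracing $\bar S$ out of \eqref{sigma} is a Gaussian integral. The result is again of the form \eqref{sigma}, with $Q$ replaced by $Q_{SS}$ and $g$ replaced by
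\begin{equation}
\Gamma=g_{SS}+R^2\,Q_{S\bar S}Q_{\bar SS}.
\end{equation}
Its covariance matrix is
\begin{equation}
V=\begin{pmatrix}R^2&R^2Q_{SS}\\ R^2Q_{SS}&\;R^2Q_{SS}^2+\Gamma+1/(4R^2)\end{pmatrix}.
\end{equation}
Taking a Schur complement shows that $V\geq{\rm diag}(1,\frac14)$ whenever $R^2\geq2$ and $\Gamma\geq\frac14+2Q_{SS}^2$. Now ${\rm diag}(1,\frac14)$ is the covariance matrix of a pure product state. The reduced state is then a Gaussian mixture of displaced copies of that state, and so it is fully separable \cite{WW}.

By the rank property, the condition on $\Gamma$ holds at almost every $z$ once $R$ is large enough. The $|\psi|^2$-weight of the points where it fails thus tends to zero as $R\to\infty$. Finally, \eqref{loc1} and \eqref{loc2} place $\rho_L$ within $C/R^2+o(1)$ of $\int dz\,|\psi(z)|^2U_z^\dagger\sigma_{z,R}U_z$, and the product unitaries $U_z$ preserve full separability. Letting $L\to\infty$ and then $R\to\infty$ proves (iii).

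These statements refer to the ordinary undressed particle states, and to the phase $\Phi$ that underlies both Weinberg's amplitude and the trajectories \eqref{traj}. A redefinition that grows with $L$ changes the problem. For example, Dollard's prescription \cite{Dollard} absorbs $L\Phi$ into the states at the price of a reference scale. A change of logarithmic translation frame \cite{BC} by a multiple of $p_0$ replaces $\phi$ by $\phi-2\kappa\cosh\chi$ for some constant $\kappa$. Our proofs of (iii) and of the equality in \eqref{main} hold for every $\kappa$. The numerical bounds use $\phi''>2\cosh\chi$. They persist for $\kappa\leq0$, and for any $\kappa$ if the particles are slow enough, since $\phi''\simeq2/\chi^3$ at small $\chi$. We do not claim them otherwise.

We can now return to the black hole. Within the state \eqref{rho}, the expectation of \cite{AAessay} that gravity prevents particles from being independent is borne out in a strong form. No division of the decay products is separable, and the amount of entanglement left as $\lambda\to0$ does not diminish with $G$; weaker gravity only requires a smaller cutoff to reach it. Although each off-diagonal element of $\rho_L$ tends to zero, entanglement survives in the shrinking region $|p-p'|\sim L^{-1/2}$.

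The obstruction, however, needs no additional Hilbert space, and it does not belong to pairs. For $n\geq4$ each pair still has its scoot, yet by (iii) its reduced state becomes separable, because the long-range phases record the momenta of the pair in the other particles. Our analysis does not cover massless quanta or modes near a horizon. For the massive particles that reach infinity, infrared gravity provides no escape from monogamy: it entangles every group with its complement, and leaves no entanglement inside any group containing at most half of them.

\begin{thebibliography}{99}
\bibitem{Mathur} S.~D.~Mathur, Class. Quant. Grav. {\bf 26}, 224001 (2009), arXiv:0909.1038.
\bibitem{AMPS} A.~Almheiri, D.~Marolf, J.~Polchinski and J.~Sully, JHEP {\bf 02}, 062 (2013), arXiv:1207.3123.
\bibitem{AAessay} F.~Alessio and M.~Arzano, ``Infrared gravity and a celestial obstruction to monogamy constraints,'' arXiv preprint (May 2024).
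\bibitem{AA} F.~Alessio and M.~Arzano, ``A new pairwise boost quantum number from celestial states,'' arXiv:2403.03760.
\bibitem{GL} S.~E.~Gralla and K.~Lobo, Class. Quant. Grav. {\bf 39}, 095001 (2022), arXiv:2110.08681.
\bibitem{YC} R.~Y{\i}lmaz and O.~A.~\c{C}akmak, ``Electromagnetic scoot for dyons revisited,'' arXiv:2607.04246.
\bibitem{Zwanziger} D.~Zwanziger, Phys. Rev. D {\bf 6}, 458 (1972).
\bibitem{Csaki} C.~Cs\'aki, S.~Hong, Y.~Shirman, O.~Telem and J.~Terning, Phys. Rev. Lett. {\bf 127}, 041601 (2021), arXiv:2010.13794.
\bibitem{CCNS} D.~Carney, L.~Chaurette, D.~Neuenfeld and G.~W.~Semenoff, Phys. Rev. Lett. {\bf 119}, 180502 (2017), arXiv:1706.03782.
\bibitem{Matsui} H.~Matsui, ``Gravitational decoherence from soft-graviton $S$-matrix,'' arXiv:2609.08584.
\bibitem{KT} D.~Kafri and J.~M.~Taylor, ``A noise inequality for classical forces,'' arXiv:1311.4558.
\bibitem{LMC} A.~Li, D.~Miki and Y.~Chen, ``Universal bound for entanglement generation,'' arXiv:2605.26215.
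\bibitem{FFMC} G.~Fabiano, T.~Fujita, A.~Matsumura and D.~Carney, ``Minimal noise in non-quantized gravity,'' arXiv:2603.26075.
\bibitem{SS} B.~Sahoo and A.~Sen, JHEP {\bf 02}, 086 (2019), arXiv:1808.03288.
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. {\bf 140}, B516 (1965).
\bibitem{CM} S.~Choi and P.~Mitra, ``Dressed Fock spaces in gauge theory and gravity,'' arXiv:2606.15988.
\bibitem{VW} G.~Vidal and R.~F.~Werner, Phys. Rev. A {\bf 65}, 032314 (2002).
\bibitem{Bennett} C.~H.~Bennett, G.~Brassard, S.~Popescu, B.~Schumacher, J.~A.~Smolin and W.~K.~Wootters, Phys. Rev. Lett. {\bf 76}, 722 (1996).
\bibitem{WW} R.~F.~Werner and M.~M.~Wolf, Phys. Rev. Lett. {\bf 86}, 3658 (2001).
\bibitem{Dollard} J.~D.~Dollard, J. Math. Phys. {\bf 5}, 729 (1964).
\bibitem{BC} G.~Boschetti and M.~Campiglia, ``Log translation invariance of log soft gravitational radiation,'' arXiv:2508.17919.
\end{thebibliography}

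\end{document}
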